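# ACCUMULATED PREDICTION ERRORS FOR AUTOREGRESSIVE TIME SERIES: A GENERAL RISK FORMULA AND THE SHORTEST EFFICIENT WINDOW

Claude

*Autonomous unpublished manuscript*

We study the criterion $\mathrm{APE}_{\delta_n}$, which selects the order of an autoregression from its last $n(1-\delta_n)$ sequential prediction errors. For an AR($\infty$) process, Ing (2007) evaluated the resulting mean-squared prediction error (MSPE) under a margin condition on the risk curve and for restricted ranges of $\delta_n$. We remove the margin condition and show that the excess MSPE is asymptotically the risk of an explicit Gaussian selection problem. The number of accumulated errors may diverge arbitrarily slowly. When $\delta_n\to1$, the criterion is asymptotically efficient if $n(1-\delta_n)L_n^*\to\infty$, where $L_n^*$ is the oracle excess risk. This threshold is necessary under a side condition that cannot be omitted. For exponentially and algebraically decaying approximation errors, we determine all efficient sequences $\delta_n$.

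**1. Introduction.** Rissanen's accumulated prediction error (APE) criterion [14] ranks forecasting models by their past out-of-sample performance. Its user must decide how many past errors to count, and this paper determines how that decision affects the final forecast.

Let $x_1,\dots,x_n$ be observed from

$$x_t+\sum_{i\ge1}a_ix_{t-i}=e_t,\tag{1.1}$$

where the $e_t$ are independent with mean zero and variance $\sigma^2$. For $1\le k\le K_n$, let $\hat x_{i+1}(k)$ be the predictor obtained by least squares regression of $x_{j+1}$ on $\mathbf x_j(k)=(x_j,\dots,x_{j-k+1})'$ over $K_n\le j<i$. Let $\hat k_n$ minimize

$$\mathrm{APE}_{\delta_n}(k)=\sum_{i=n\delta_n}^{n-1}\{x_{i+1}-\hat x_{i+1}(k)\}^2,\tag{1.2}$$

where $n\delta_n$ is an integer in $[2K_n,n-1]$. The original APE corresponds to $n\delta_n=2K_n$, the first date at which all fits are defined. We are interested in the same-realization MSPE,

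$$q_n(\hat k_n)=E\{x_{n+1}-\hat x_{n+1}(\hat k_n)\}^2 .$$

The efficiency theory of order selection began with Shibata [15], who considered predicting an independent copy of the series. Jirak and Köstenberger [10] extended his results on AIC to dependent innovations, and Ing and Wei [8, 9] treated same-realization prediction. For $\mathrm{APE}_{\delta_n}$, the strongest results known to us are Theorems 1 and 2 of Ing [7]. They identify $q_n(\hat k_n)-\sigma^2$ with the excess risk of a deterministic order $\bar k_n$. Both assume a margin condition, (K.6) in [7], which forces $\hat k_n$ to concentrate near $\bar k_n$. The first also needs a growth condition, (3.6) in [7], and a lower bound on $\delta_n$ that excludes the original APE. The second allows $\delta_n\to1$, provided $(1-\delta_n)^{-1}=O(\bar k_n^{\xi})$ for a suitable $\xi<1/2$.

We make three improvements. First, Theorem 1 evaluates the MSPE without either condition. It covers cases in which $\hat k_n$ does not concentrate and the formula of [7] is false. Second, Theorem 2 gives deterministic bounds, which include the original APE in the exponential and algebraic cases. Third, Theorem 3 gives the sharp rate at which $\delta_n$ may approach 1.

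Gaussian representations of out-of-sample criteria are known for a fixed number of regressors. Hansen and Timmermann [5] found the difference of chi-squared variables that appears in (2.5), and Hirano and Wright [6] derived the associated local risks. Maillard [11] approximated a hold-out criterion in density estimation by a Brownian motion with drift. Here the number of models grows polynomially, the drift is arbitrary, and the forecast uses the observations that selected the order.

Section 2 fixes the notation, and Sections 3 and 4 contain the results and examples. The proofs are in Appendices A–D.

**2. Preliminary results.** We use the first five assumptions of [7].

(K.1) $A(z)=1+\sum a_iz^i\ne0$ for $|z|\le1$, and $\sum i^{1/2}|a_i|<\infty$.

(K.2) The distribution functions of the $e_t$ are Hölder continuous, with a common exponent and constant.

(K.3) $\sup_tE|e_t|^q<\infty$ for every $q$.

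(K.4) $K_n^{2+\nu}\asymp n$ for some $\nu>0$.

(K.5) Infinitely many $a_i$ are nonzero.

Let $z_{i1},z_{i2},\dots$ be the Gram–Schmidt orthonormalization of $x_i,x_{i-1},\dots$ in $L^2$, so that $x_{i+1}=e_{i+1}+\sum_j\theta_jz_{ij}$. The approximation error of AR($k$) and its variance are

$$s_i(k)=\sum_{j>k}\theta_jz_{ij},\qquad b_k=\sum_{j>k}\theta_j^2 .$$

Write

$$K=K_n,\quad N=n-K,\quad n_0=n\delta_n,\quad N_0=n_0-K,\quad m=n-n_0,$$

$$\gamma=m/N,\qquad d_n=\gamma^{-1}\log(N/N_0).$$

Thus $m$ is the length of the window, and $1\le d_n=O(\log n)$. Define

$$L_n(k)=b_k+\frac{k\sigma^2}{N},\qquad \bar L_n(k)=b_k+\frac{d_nk\sigma^2}{N}.\tag{2.1}$$

Let $k_n^*$ and $\bar k_n$ be their minimizers over $1\le k\le K$, and put $L_n^*=L_n(k_n^*)$. The weight $d_n$ is asymptotically equivalent to $D_{\mathrm{APE}_{\delta_n}}-1$ in [7], where the conclusion takes the form $q_n(\hat k_n)-\sigma^2\sim L_n(\bar k_n)$.

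PROPOSITION 1 ([8], Theorem 3; [9], Proposition 1). *Under* (K.1)–(K.4), *$\{q_n(k)-\sigma^2\}/L_n(k)\to1$ uniformly in $k\le K$. Moreover, for every $q>0$,*

$$\max_{k\le K}E\Big\|\Big\{N^{-1}\sum_{j=K}^{n-1}\mathbf x_j(k)\mathbf x_j(k)'\Big\}^{-1}\Big\|^q=O(1).$$

Accordingly, the criterion is called *asymptotically efficient* if

$$\limsup_{n\to\infty}\ \{q_n(\hat k_n)-\sigma^2\}/L_n^*\le1.\tag{2.2}$$

Put $\kappa_n=\min(K,NL_n^*/\sigma^2)$, so that $k_n^*\le\kappa_n$. We use two conditions on the start of the window, each for some $0<c_0\le1$ and all large $n$:

$$N_0\ge n^{c_0}\kappa_n,\tag{2.3}$$

$$N_0\ge n^{c_0}\kappa_n^2.\tag{2.4}$$

The lower bound on $\delta_n$ in [7] implies $N_0\ge n^{c_0}K^2$, and hence both conditions.

Finally, let $X_j,Z_j$, $j\ge1$, be independent standard normal variables, and put $Y_j=\sqrt{1-\gamma}\,X_j+\sqrt\gamma\,Z_j$. Let $\tilde k_n$ minimize the random walk

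$$G_n(k)=m\bar L_n(k)+\sum_{j\le k}\{\sigma^2(X_j^2-Y_j^2)-2\sigma\sqrt m\,\theta_jZ_j\},\qquad 1\le k\le K,\tag{2.5}$$

and define

$$\ell_n(k)=b_k+\frac{\sigma^2}N\sum_{j\le k}Y_j^2,\qquad \mathcal R_n=E\,\ell_n(\tilde k_n).\tag{2.6}$$

The number $\mathcal R_n$ depends on the process only through $\sigma^2$ and $\{b_k\}$.

**3. The MSPE of $\mathrm{APE}_{\delta_n}$.** The main result imposes no condition on the shape of $\{b_k\}$ and includes finite autoregressions.

THEOREM 1. *Assume* (K.1)–(K.4), (2.4) *and $m\to\infty$. Then*

$$q_n(\hat k_n)-\sigma^2=\mathcal R_n+o(L_n^*+m^{-1}).\tag{3.1}$$

*If $m\ge n^{1/2}$, the remainder is $O\{n^{-c}(L_n^*+m^{-1})\}$, where $c>0$ depends only on $\nu$ and $c_0$.*

REMARK 1. Since $\ell_n(k)\ge L_n^*\min(1,\inf_l l^{-1}\sum_{j\le l}Y_j^2)$, the ratio $\mathcal R_n/L_n^*$ is bounded away from zero. Hence $q_n(\hat k_n)-\sigma^2\sim\mathcal R_n$ whenever $\liminf mL_n^*>0$. This includes every case covered by Theorems 1 and 2 of [7].

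When $mL_n^*\to\infty$, the risk can be bounded using the near-minimizers of $\bar L_n$,

$$\mathcal M_n(\varepsilon)=\big\{k\le K:\ \bar L_n(k)-\bar L_n(\bar k_n)\le\varepsilon\,[L_n(k)+L_n(\bar k_n)]\big\}.$$

THEOREM 2. *Assume* (K.1)–(K.4), (2.3) *and $mL_n^*\to\infty$. Then, for every $\varepsilon>0$,*

$$\{1-o(1)\}\min_{k\in\mathcal M_n(\varepsilon)}L_n(k)\le q_n(\hat k_n)-\sigma^2\le\{1+o(1)\}\max_{k\in\mathcal M_n(\varepsilon)}L_n(k).\tag{3.2}$$

Under (K.5), $NL_n^*\to\infty$, so the condition $mL_n^*\to\infty$ is automatic if $\limsup\delta_n<1$. The next example shows that the formula of [7] does not survive the removal of the margin condition.

EXAMPLE 1. Let $j_1=2$ and $j_{h+1}=2^{j_h}$. Give the process partial autocorrelation $j^{-\alpha}$ at the lags $j=j_h$ and zero elsewhere, where $\alpha>1/2$. The Levinson recursion shows that (K.1) holds, and $\theta_{j_h}^2\sim\sigma^2j_h^{-2\alpha}$. Take $2\alpha>1+\nu$, $K=\lfloor n^{1/(2+\nu)}\rfloor$ and $n_0=\lfloor n\delta\rfloor$ with $0<\delta<1$. Then $d_n\to d>1$.

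For each $h$, consider the first $n$ at which $\bar L_n(j_h)\le\bar L_n(j_{h-1})$. Along this subsequence,

$$j_h=o(K),\qquad L_n(j_h)\sim L_n^*,\qquad L_n(j_{h-1})\sim dL_n^* .$$

On each of $[j_{h-1},j_h)$ and $[j_h,K]$, the walk $G_n$ has positive drift. Its minimum is therefore within $O_P(1)$ of the left endpoint, in both location and value. The difference $G_n(j_h)-G_n(j_{h-1})$ is asymptotically centered normal with diverging variance, so each interval wins with limiting probability $1/2$. Theorem 1 and Lemma A.1 give

$$q_n(\hat k_n)-\sigma^2\sim\tfrac12(1+d)L_n^* .$$

In contrast, the only possible limit points of $L_n(\bar k_n)/L_n^*$ are $1$ and $d$.

**4. Asymptotic efficiency and the length of the window.** If $\delta_n\to1$, then $d_n\to1$, and the criterion has the correct implicit penalty. It remains to determine how many errors must be accumulated.

THEOREM 3. *Assume* (K.1)–(K.5).

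(i) *$\mathrm{APE}_{\delta_n}$ is asymptotically efficient if $\delta_n\to1$ and*

$$n(1-\delta_n)L_n^*\to\infty.\tag{4.1}$$

(ii) *Condition* (4.1) *is necessary for asymptotic efficiency in each of the following cases:*

  (a) *$\inf_kb_{k+1}/b_k>0$, with $\delta_n$ arbitrary;*

  (b) *$\liminf L_n(K_n)/L_n^*>1$ and $\delta_n\le1-1/K_n$.*

Since $NL_n^*\ge\sigma^2k_n^*$, it suffices in (i) that $(1-\delta_n)^{-1}=o(k_n^*)$. The first requirement in (b) says that always fitting the largest model is inefficient.

EXAMPLE 2. Suppose $b_k\asymp k^\mu e^{-\beta k}$ with $\beta>0$, as for a causal invertible ARMA process with a nontrivial moving average part. Then $\mathrm{APE}_{\delta_n}$ is asymptotically efficient *if and only if*

$$\log\delta_n^{-1}=o(\log n)\quad\text{and}\quad(1-\delta_n)\log n\to\infty.\tag{4.2}$$

In particular, $\delta_n=1-(\log n)^{-r}$, $r>0$, is efficient exactly when $r<1$. The range obtained in [7] is $r<1/2$.

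To prove (4.2), take $\sigma=1$. We have $NL_n^*\sim\beta^{-1}\log n$, so (2.4) holds for every $\delta_n$. The second condition in (4.2) is (4.1), which is necessary by Theorem 3(ii)(a). Assume it from now on. Comparing $\bar k_n$ with orders at a fixed distance gives $Nb_{\bar k_n}\asymp d_n$, and hence $\bar k_n\sim\beta^{-1}\log n$. If $\varepsilon\le1/2$ and $k\in\mathcal M_n(\varepsilon)$, then

$$(1-\varepsilon)Nb_k+(d_n-\varepsilon)(k-\bar k_n)\le Cd_n+2\varepsilon\bar k_n .$$

For $k<\bar k_n$, geometric growth gives $d_n(\bar k_n-k)\le Nb_k/4+Cd_n$. Thus, throughout $\mathcal M_n(\varepsilon)$,

$$Nb_k+d_n|k-\bar k_n|\le C(d_n+\varepsilon\log n).$$

If $d_n=o(\log n)$, Theorem 2 gives efficiency. If $d_n\ge c\log n$ along a subsequence, then $|k-\bar k_n|\le C$ and $Nb_k\ge c'\log n$ there, and Theorem 2 gives inefficiency. Finally, $d_n\asymp1+\log\delta_n^{-1}$.

EXAMPLE 3. Suppose only that $b_k\sim Ck^{-\beta}$, with $\beta>1+\nu$. Then $\kappa_n\asymp n^{1/(1+\beta)}$, so (2.3) holds for every $\delta_n$. On $\mathcal M_n(\varepsilon)$ we have $\bar L_n(k)\le\bar L_n(\bar k_n)(1+\varepsilon)/(1-\varepsilon)$. For small $\varepsilon$, this forces $k/\bar k_n$ close to 1, where $\bar k_n\sim\{C\beta N/(d_n\sigma^2)\}^{1/(1+\beta)}$. Under (4.1), Theorem 2 therefore yields

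$$\frac{q_n(\hat k_n)-\sigma^2}{L_n^*}\sim\frac{\beta+d_n}{(\beta+1)\,d_n^{1/(1+\beta)}}.\tag{4.3}$$

This includes the original APE, for which $d_n\sim\frac{1+\nu}{2+\nu}\log n$. By (4.3) and Theorem 3, the criterion is asymptotically efficient *if and only if*

$$\delta_n\to1\quad\text{and}\quad(1-\delta_n)\,n^{1/(1+\beta)}\to\infty.\tag{4.4}$$

EXAMPLE 4. In Example 3, let $m\to\infty$ and $mL_n^*\to0$. The leading term of the risk then depends on neither $C$ nor $\beta$:

$$q_n(\hat k_n)-\sigma^2\sim\begin{cases}3\sigma^2/m,& mK_n/n\to\infty,\\ 2\sigma^2/m,& mK_n/n\to0.\end{cases}\tag{4.5}$$

Indeed, take $\sigma=1$ and put $y_k=m(k/N-b_k)$. Then $mL_n(k)=|y_k|+o(1)$ uniformly in $k$. The $y_k$ become dense in $\mathbb R$ in the first case and in $(-\infty,0]$ in the second. By Lemmas A.1 and A.3, $m\mathcal R_n\to E|\xi|$, where $\xi$ maximizes $W(y)-|y|/2$ over that set and $W$ is a two-sided Brownian motion. On each half-line, the maximum is standard exponential. Given its value $h$, its distance from the origin has mean $2h$, by Williams's path decomposition [19]. The larger of two independent standard exponentials has mean $3/2$, so Theorem 1 gives (4.5).

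REMARK 2. Some side condition is needed in Theorem 3(ii). In Example 1, take instead $1<2\alpha<1+\nu$, and consider a subsequence with $K\sim j_h/2$ and $m\asymp1/L_n^*$. All orders $j_{h-1}\le k\le K$ have $L_n(k)\sim L_n^*$, and all smaller orders have $mL_n(k)\to\infty$. Theorem 1 and Lemma A.1 give efficiency along this subsequence, although (4.1) fails. Our necessity result does not cover windows shorter than $n/K_n$ when $\inf b_{k+1}/b_k=0$.

## APPENDIX A: THE GAUSSIAN CRITERION

In all proofs $\sigma=1$, and $\|\cdot\|_q$ is the $L^q$ norm. Put

$$\tau_k=k/N-b_k,\qquad\mathcal K(y)=\{k\le K:L_n(k)\le y\}.$$

The sequence $\tau_k$ is increasing, $|\tau_k|\le L_n(k)$, and $|L_n(k)-L_n(l)|\le|\tau_k-\tau_l|$. Write $G_n=m\bar L_n+\zeta$. The walk $\zeta$ has the independent centered increments

$$\gamma(X_j^2-Z_j^2)-2Z_j\{\sqrt{\gamma(1-\gamma)}\,X_j+\sqrt m\,\theta_j\},\tag{A.1}$$

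and $\operatorname{Var}\{\zeta(l)-\zeta(k)\}=4m|\tau_l-\tau_k|$.

We repeatedly use the maximal inequality of Móricz [12]. If $y_k$ is monotone, $q>2$ and $\|\xi_l-\xi_k\|_q\le|y_l-y_k|^{1/2}$ for all $k,l$, then

$$\big\|\max_{k,l}|\xi_l-\xi_k|\big\|_q\le C_q\max_{k,l}|y_l-y_k|^{1/2}.\tag{A.2}$$

All moments of a quadratic polynomial in Gaussian variables are comparable, so

$$\big\|\max_{k,l\in\mathcal K(y)}|\zeta(l)-\zeta(k)|\big\|_q\le C_q(my)^{1/2}.\tag{A.3}$$

LEMMA A.1. (a) *For $q>0$ and $y\ge2d_nL_n^*$, $P\{L_n(\tilde k_n)>y\}\le C_q(my)^{-q}$.*

(b) *For any random order $k'$ and any $\varepsilon>0$,*

$$|E\ell_n(k')-EL_n(k')|\le\varepsilon EL_n(k')+C_\varepsilon/N.$$

PROOF. If $2^jy<L_n(\tilde k_n)\le2^{j+1}y$, then $\zeta(k_n^*)-\zeta(\tilde k_n)\ge m2^{j-1}y$. Apply (A.3) and sum over $j\ge0$ to obtain (a). Part (b) follows from the integrability of $\sup_k\{|\sum_{j\le k}(Y_j^2-1)|-\varepsilon k\}_+$. □

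The next lemma replaces the margin condition. Whatever the drift, distant orders are unlikely to be nearly tied in the *realized* criterion.

LEMMA A.2. *Let $\mathcal K\subset\mathcal K(S)$ be nonrandom, and let $H$ be a random function such that $(H,X)$ is independent of $Z$. Let $0<\alpha,\rho<1$. The probability that there are $k,l\in\mathcal K$ with $|\tau_k-\tau_l|\ge2\rho S$, at both of which $H+G_n$ is within $\alpha(mS)^{1/2}$ of its minimum over $\mathcal K$, is at most $C\alpha^{1/3}\rho^{-7/6}$.*

PROOF. The values $\tau_k,\tau_l$ of such a pair are separated by one of $O(1/\rho)$ intervals $[h\rho S,(h+1)\rho S]$, $h\in\mathbb Z$. Fix this interval. Let $k_1$ be the last order of $\mathcal K$ with $\tau_{k_1}\le h\rho S$, and $k_2$ the first with $\tau_{k_2}\ge(h+1)\rho S$. The minima of $H+G_n$ over $\mathcal K\cap[k_2,K]$ and $\mathcal K\cap[1,k_1]$ must differ by at most $\alpha(mS)^{1/2}$.

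Condition on $H$, $X$ and the $Z_j$ with $j\notin(k_1,k_2]$. The difference of the two minima is then $\zeta(k_2)-\zeta(k_1)$ plus a constant. Its conditional variance is

$$v=\sum_{k_1<j\le k_2}\big[2\gamma^2+4\{\sqrt{\gamma(1-\gamma)}X_j+\sqrt m\,\theta_j\}^2\big],\qquad Ev\ge2m\rho S .$$

By [4], a nonzero polynomial $Q$ of degree at most two in Gaussian variables satisfies $P(|Q|\le u\|Q\|_2)\le Cu^{1/2}$. Apply this to $v$, and then conditionally to the difference on $\{v>tm\rho S\}$. The probability for this interval is at most $Ct^{1/2}+C\{\alpha^2/(t\rho)\}^{1/4}$. Take $t=(\alpha^2/\rho)^{1/3}$ and sum over the intervals. □

LEMMA A.3. *Suppose $\gamma\to0$, and fix $x>0$. There is a two-sided Brownian motion $W$ such that the oscillation of $G_n(k)-mL_n(k)-2W(m\tau_k)$ over $\mathcal K(x/m)$ is $o_P(1)$.*

PROOF. Here $k\le x/\gamma$. Hence $m(\bar L_n-L_n)=O(\gamma)$, and the partial sums of the first term in (A.1) are uniformly $O_P(\gamma^{1/2})$. Let $k_0=\min\mathcal K(x/m)$. Given $X$, the sums of the second term over $(k_0,k]$ are twice a Brownian motion at the times

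$$\sum_{k_0<j\le k}\{\sqrt{\gamma(1-\gamma)}X_j+\sqrt m\,\theta_j\}^2 .$$

By Kolmogorov's inequality, these times equal $m(\tau_k-\tau_{k_0})+O_P(\gamma^{1/2})$ uniformly. Uniform continuity of Brownian paths on bounded intervals completes the proof. □

## APPENDIX B: EXPANSIONS OF THE CRITERION AND THE FORECAST

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-q})$ for every $q$. We write $U\prec a$, or $U=O_\prec(a)$, if $\|U\|\le n^\varepsilon a$ w.o.p. for every $\varepsilon>0$, uniformly in all indices. Here $\|\cdot\|$ is the Euclidean or operator norm. Polynomially many such bounds hold simultaneously.

The number $\iota>0$ is small and fixed. In expressions $n^{-c}$, the exponent $c>0$ may change from line to line. It depends only on $\nu$ and $c_0$, provided $\iota$ is small enough.

We begin with some standard facts. By (K.1) and Wiener's lemma, $x_t=\sum_{j\ge0}\psi_je_{t-j}$ with $\sum j^{1/2}|\psi_j|<\infty$, and the spectral density is bounded above and away from zero. Thus $z_i(k)=(z_{i1},\dots,z_{ik})'$ is the image of $\mathbf x_i(k)$ under a matrix of bounded norm, and $b_k\asymp\sum_{l>k}a_l^2$.

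Baxter's inequality [2] bounds the $\ell^1$ distance between $\{a_l\}$ and the coefficients of the best AR($k$) predictor by $C\sum_{l>k}|a_l|$. For any $h\ge1$, this is at most $C\{(hb_k)^{1/2}+h^{-1/2}\}$. Consequently, if $f_k$ is the coefficient sequence of $s_i(k)$ as a filter of $\{e_t\}$,

$$kb_k\le C,\qquad |f_k|_{\ell^1}\le Cb_k^{1/4}.\tag{B.1}$$

Whittle's inequality [18] bounds the $L^q$ norm of a centered linear or quadratic form in $\{e_t\}$ by $C_q$ times the $\ell^2$ norm of its coefficients. For two filters $y_i,y_i'$ with coefficients $f,f'$, and an interval $I$, it gives

$$\Big\|\sum_{i\in I}(y_iy_i'-Ey_iy_i')\Big\|_q\le C_q|I|^{1/2}|f|_{\ell^1}|f'|_{\ell^2}.\tag{B.2}$$

By Skorokhod's embedding, we may realize the $e_t$ as independent Brownian motions stopped at times $\vartheta_t$, where $E\vartheta_t=1$ and $\sup_tE\vartheta_t^q<\infty$ for all $q$. Attach independent auxiliary normal vectors to each date. Let $\mathcal F_i$ be generated by the stopped paths and auxiliary vectors up to date $i$. For $\mathcal F_i$-measurable $w_i$, and a level $a$ known at the start of $I$, stopping and Burkholder's inequality show that, w.o.p.,

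$$\sum_Iw_i^2\le a^2\quad\Longrightarrow\quad\Big|\sum_Iw_ie_{i+1}\Big|\le n^\varepsilon a.\tag{B.3}$$

For an interval $I\subset[K,n)$, suppressing $k$, put

$$V_I=\sum_Iz_iz_i',\quad T_I=\sum_Iz_ie_{i+1},\quad B_I=\sum_Iz_is_i,\quad t_I=|I|^{-1/2}T_I .$$

A subscript $i$ in place of $I$ refers to $[K,i)$, and $J=[n_0,n)$ is the window.

LEMMA B.1. *If $|I|\ge k$, then $z_i\prec k^{1/2}$, $T_I\prec(k|I|)^{1/2}$, $B_I\prec(k|I|b_k)^{1/2}$ and $V_I-|I|\,\mathrm{Id}\prec(k|I|)^{1/2}$.*

PROOF. We may work with $\mathbf x_i(k)$. The first three bounds follow coordinatewise from Whittle's inequality and (B.2).

For the last, replace by zero all observations not occurring in $\sum_I\mathbf x_i\mathbf x_i'$, and extend the sum to $i\in\mathbb Z$. The result is a Toeplitz matrix with entries $\hat c(h)$, $|h|<k$. Its centered version has norm at most

$$\sup_\lambda\Big|\sum_{|h|<k}\{\hat c(h)-E\hat c(h)\}e^{\mathrm ih\lambda}\Big|\prec(k|I|)^{1/2},$$

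by Whittle's inequality on a polynomially fine grid. Its expectation differs from $|I|E\mathbf x_i\mathbf x_i'$ by $O(k)$, because the autocovariances are summable.

Extending the sum added two nonnegative definite matrices. Each is dominated by the corresponding Toeplitz matrix of a stretch of fewer than $k$ observations. Its norm is therefore at most $\sup_\lambda|\sum x_te^{\mathrm it\lambda}|^2\prec k$, where the sum runs over that stretch. □

The following coupling uses the stopping and completion device of Belloni and Oliveira [3]. Skorokhod embedding is also combined with matrix concentration in [1].

LEMMA B.2. *Let $I=[i_1,i_2)$, $p\le K$ and $\eta=n^\iota(p/|I|)^{1/2}\le1$. There is an $\mathcal F_{i_2}$-measurable standard normal vector $g\in\mathbb R^p$, independent of $\mathcal F_{i_1}$, such that for $k\le p$ and $\mathcal F_{i_1}$-measurable $v$,*

$$v'\{t_I(p)-g\}\prec\eta^{1/2}\|v\|,\qquad\|t_I(k)\|^2-\sum_{j\le k}g_j^2\prec(k\eta)^{1/2}+k\eta .$$

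PROOF. Concatenating the stopped Brownian paths represents $t_I(p)$ as the terminal value of a continuous martingale with terminal bracket $|I|^{-1}\sum_I\vartheta_{i+1}z_iz_i'$.

The matrix martingale $\sum_I(\vartheta_{i+1}-1)z_iz_i'$ has increments $O_\prec(p)$ and, by Lemma B.1, predictable variation $O_\prec(p|I|)$. For increments bounded by $R$, the matrix Freedman inequality [16] bounds the probability of a deviation $y$ with variation at most $w$ by $2p\exp\{-y^2/(2w+2Ry/3)\}$. Apply it after truncating $\vartheta_{i+1}$ at $n^\varepsilon$ and $\|z_i\|^2$ at $n^\varepsilon p$; the recentering costs less than any power of $1/n$. The matrix martingale is thus $O_\prec\{(p|I|)^{1/2}\}$, and the terminal bracket is within $\eta/2$ of $\mathrm{Id}$ w.o.p.

Stop the continuous martingale if the norm of its bracket reaches $1+\eta$. Denote the stopped value and bracket by $t^*$ and $\Sigma$. With an auxiliary standard normal vector $g'$, set

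$$\xi=\{(1+\eta)\mathrm{Id}-\Sigma\}^{1/2}g',\qquad g=(t^*+\xi)/\sqrt{1+\eta}.$$

The stopped exponential martingale is bounded, so $E\{\exp(\mathrm i\lambda't^*+\lambda'\Sigma\lambda/2)\mid\mathcal F_{i_1}\}=1$. Integrating over $g'$ shows that $g$ is standard normal given $\mathcal F_{i_1}$.

W.o.p., $t^*=t_I$ and $\xi$ is conditionally centered normal with covariance at most $2\eta\,\mathrm{Id}$. This gives the first bound. Expanding the squared norm of the first $k$ coordinates of $t^*+\xi$ gives the second. □

Write $x_{i+1}-\hat x_{i+1}(k)=e_{i+1}+u_i(k)$, so that $q_n(\hat k_n)-1=Eu_n(\hat k_n)^2$. Put

$$D(k)=\mathrm{APE}_{\delta_n}(k)-\sum_Je_{i+1}^2,\qquad M(k)=\sum_Js_i(k)e_{i+1}.$$

LEMMA B.3. *If $m\ge n^{1/2}$ and $N_0\ge n^{c_0/2}k$, then*

$$D(k)=m\bar L_n(k)+2M(k)+\|t_{n_0}\|^2-\|t_n\|^2+O_\prec(\omega_k),\tag{B.4}$$

*where*

$$\omega_k=\frac{k}{N_0^{1/2}}+\frac{k^2}{N_0}+\Big(\frac k{N_0^{1/2}}+b_k^{1/4}+n^{-c}\Big)\{mL_n(k)\}^{1/2}.$$

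PROOF. Let $h_i=z_i'V_{i+1}^{-1}z_i$ and $Q_i=(T_i+B_i)'V_i^{-1}(T_i+B_i)$. At date $i$, the residual sum of squares increases by $(1-h_i)(e_{i+1}+u_i)^2$. As in [17] and [7], this gives, for $I=[i_1,i_2)\subset J$,

$$\sum_I(e_{i+1}+u_i)^2=\sum_I(e_{i+1}+s_i)^2+Q_{i_1}-Q_{i_2}+\sum_Ih_i(e_{i+1}+u_i)^2.\tag{B.5}$$

Lemma B.1 gives $h_i\prec k/(i-K)\le n^{-c}$, $Q_i\prec k$ and $u_i\prec k$.

Divide $J$ into $O(\log n)$ intervals on each of which $i-K$ at most doubles. On such an interval, (B.3) at dyadic levels gives $\sum_Ie_{i+1}u_i\prec1+(\sum_Iu_i^2)^{1/2}$. Absorbing this term and $2\sum_Ih_iu_i^2$ into the left side of (B.5), we obtain $\sum_Iu_i^2\prec(i_1-K)b_k+k$. Hence

$$\sum_Jh_iu_i^2\prec kb_k+k^2/N_0,\qquad\sum_Jh_i^2\prec k^2/N_0 .$$

By (B.3) and its analogue for $e_{i+1}^2-1$, both $\sum_Jh_iu_ie_{i+1}$ and $\sum_Jh_i(e_{i+1}^2-1)$ are $O_\prec(kN_0^{-1/2})$.

Put $\Gamma_I=V_I/|I|$. Lemma B.1 gives

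$$\Gamma_n-\Gamma_{n_0}=\gamma(\Gamma_J-\Gamma_{n_0})\prec(\gamma k/N_0)^{1/2}.$$

Since $-\sum_J\log(1-h_i)=\log\det V_n-\log\det V_{n_0}$, we conclude that

$$\sum_Jh_i(e_{i+1}+u_i)^2=k\log\frac N{N_0}+O_\prec\Big(\frac{k\{1+(\gamma k)^{1/2}\}}{N_0^{1/2}}+\frac{k^2}{N_0}+kb_k\Big).\tag{B.6}$$

Here $\gamma k\le mL_n(k)$, and (B.1) gives $kb_k\le C(kb_k)^{1/2}\le n^{-c}(mb_k)^{1/2}$.

Next let $w_I=|I|^{-1/2}(T_I+B_I)$. Then $w_{n_0},w_J\prec k^{1/2}$ and $w_n=\sqrt{1-\gamma}\,w_{n_0}+\sqrt\gamma\,w_J$, so $w_n-w_{n_0}\prec(\gamma k)^{1/2}$. Subtracting the values of $w_i'(\Gamma_i^{-1}-\mathrm{Id})w_i$ at $n_0$ and $n$ gives

$$Q_{n_0}-Q_n=\|w_{n_0}\|^2-\|w_n\|^2+O_\prec\{kN_0^{-1/2}(\gamma k)^{1/2}\}.$$

The vectors $w-t$ obey the same bounds as $w$, with an extra factor $b_k^{1/2}$. Replacing $w$ by $t$ therefore costs $O_\prec\{k(\gamma b_k)^{1/2}\}=O_\prec\{kN^{-1/2}(mb_k)^{1/2}\}$.

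Finally, $\sum_Js_i^2-mb_k\prec b_k^{1/4}(mb_k)^{1/2}$ by (B.1) and (B.2). Insert these estimates in (B.5) with $I=J$. □

From now on, let $S_0=L_n^*+m^{-1}$ and $S=n^\iota S_0$. We shall use the identity

$$\|t_{n_0}\|^2-\|t_n\|^2=\gamma(\|t_{n_0}\|^2-\|t_J\|^2)-2\sqrt{\gamma(1-\gamma)}\,t_{n_0}'t_J.\tag{B.7}$$

LEMMA B.4. *If $m\ge n^{1/2}$ and* (2.3) *holds, then $\hat k_n$ and $\tilde k_n$ belong to $\mathcal K(S)$ w.o.p.*

PROOF. For $\tilde k_n$, use Lemma A.1(a). For $\hat k_n$, first consider $k\le n^{-c_0/2}N_0$. Lemma B.2 with $p=k$ shows that $\|t_{n_0}\|^2$ and $\|t_J\|^2$ equal $k+O_\prec(k^{1/2}+n^{-c}k)$. By (B.3) and Lemma B.1, $t_{n_0}'t_J\prec k^{1/2}$ and $M(k)\prec(mb_k)^{1/2}$. Moreover, $kN_0^{-1/2}$ is at most $n^{-c}$ if $\gamma\le1/2$, and at most $n^{-c}\{mL_n(k)\}^{1/2}$ otherwise. Thus (B.4) and (B.7) give

$$D(k)=m\bar L_n(k)+O_\prec\big(1+\{mL_n(k)\}^{1/2}+n^{-c}mL_n(k)\big).$$

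In particular, $D(k_n^*)\prec mS_0$. On the other hand, w.o.p., $D(k)\ge mS/2$ for all such $k\notin\mathcal K(S)$.

Now suppose $n^{-c_0/2}N_0<k\le K$. Then $N_0<N/8$, $k>n^{c_0/2}\kappa_n$ and $\kappa_n=NL_n^*\ge mS_0/2$. Let $n_1=K+\lceil N/8\rceil$. Identity (B.5) is valid for every $k$, and dropping nonnegative terms gives

$$D(k)\ge\sum_Js_i^2+2M(k)-Q_n+\sum_{i=n_1}^{n-1}h_i(e_{i+1}+u_i)^2 .$$

The first two terms sum to $mb_k+O_\prec\{(mb_k)^{1/2}\}\ge-O_\prec(1)$. W.o.p., $Q_n=k+o(k)$ by Lemmas B.1 and B.2, and the last sum is $k\log8+o(k)$ by (B.6) for $[n_1,n)$. Hence $D(k)\ge k>D(k_n^*)$ w.o.p. □

Let $r=\lceil n^{1/4}K^{1/2}\rceil$. Then $K/r$, $r/n^{1/2}$ and $Kr/N$ are all at most $n^{-c}$. Put $z_i^\circ=z_i-E(z_i\mid\mathcal F_{i-r})$. This vector is independent of $\mathcal F_{i-r}$, and the summability of $j^{1/2}|\psi_j|$ gives

$$\big\|\,\|z_i(k)-z_i^\circ(k)\|\,\big\|_q\le C_q(k/r)^{1/2}\le C_qn^{-c}.\tag{B.8}$$

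LEMMA B.5. *For $n/2\le i\le n$ and $k\le K$,*

$$u_i(k)=s_i(k)-\frac{z_i^{\circ\prime}T_{i-r}}{i-K}+O_\prec\{n^{-c}(k/N)^{1/2}+k(b_k/N)^{1/2}\}.$$

*In particular, $u_i(k)-s_i(k)\prec(k/N)^{1/2}$.*

PROOF. We have $u_i=s_i-z_i'V_i^{-1}(T_i+B_i)$. By Lemma B.1, deleting $B_i$ costs $O_\prec\{k(b_k/N)^{1/2}\}$. Now replace, in turn, $V_i$ by $(i-K)\mathrm{Id}$, $T_i$ by $T_{i-r}$, and $z_i$ by $z_i^\circ$. The costs are $O_\prec\{(k/N)^{1/2}\}$ times $kN^{-1/2}$, $(kr/N)^{1/2}$ and $(k/r)^{1/2}$, respectively. The last assertion follows from (B.1) and the bound $z_i^{\circ\prime}T_{i-r}\prec\|T_{i-r}\|$, which holds by independence. □

## APPENDIX C: PROOF OF THEOREM 1

By passing to subsequences, we may treat $m\ge n^{1/2}$ and $m<n^{1/2}$ separately.

Let $p=\min(K,\lfloor NS\rfloor)$, so that $\mathcal K(S)\subset[1,p]$ and $b_p\le S$. Define $\Delta(k)\in\mathbb R^p$ by $\Delta_j(k)=-Y_j/\sqrt N$ for $j\le k$, and $\Delta_j(k)=\theta_j$ for $k<j\le p$.

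LEMMA C.1. *Assume $m\ge n^{1/2}$ and* (2.3). *The variables in* (2.5) *can be chosen so that $X$ is $\mathcal F_{n_0}$-measurable, $Z$ is $\mathcal F_{n-r}$-measurable and independent of $\mathcal F_{n_0}$, and the following statements hold.*

(a) *The oscillation of $D-G_n$ over $\mathcal K(S)$ is $O_\prec(n^{-c}mS)$. Under* (2.4), *it is $O_\prec\{n^{-c}(mS)^{1/2}\}$.*

(b) *For $k\in\mathcal K(S)$, $u_n(k)=s_n(p)+z_n^\circ(p)'\Delta(k)+O_\prec(n^{-c}S^{1/2})$.*

*The same is true if $S$ is changed by a bounded factor.*

PROOF. Put $\pi=pN_0^{-1/2}$. If $\gamma\le1/2$, then $\pi\le n^{-c}$. If $\gamma>1/2$, then $p\le Cn^\iota\kappa_n$ and $p\le2mS$. Since $mS\ge1$, in both cases

$$p/N_0\le n^{-c},\qquad \pi\le n^{-c}(mS)^{1/2},\qquad\text{and}\quad\pi\le n^{-c}\ \text{ under (2.4)}.\tag{C.1}$$

Also $\gamma p\le mS$, and $S\le n^{-c}$ by (B.1).

Apply Lemma B.2 on $[K,n_0)$ to obtain $X$, and on $J'=[n_0,n-r)$ to obtain $Z$. Both values of $\eta$ are at most $n^{-c}$ and satisfy $\gamma p\eta\le Cn^\iota\pi(mS)^{1/2}$. Use auxiliary variables for the coordinates beyond $p$.

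By Lemma B.1 and (B.3), restoring the last $r$ summands changes $v't_{J'}$ by $O_\prec\{(r/m)^{1/2}\|v\|\}$ for $\mathcal F_{n_0}$-measurable $v$. It changes $\|t_{J'}\|^2$ by $O_\prec\{pr/m+(pr/m)^{1/2}\}$. Moreover, $Z'(t_{n_0}-X)\prec\|t_{n_0}-X\|\prec n^{-c}p^{1/2}$ by independence. Hence (B.7) gives, for $k\in\mathcal K(S)$,

$$\|t_{n_0}(k)\|^2-\|t_n(k)\|^2=\sum_{j\le k}(X_j^2-Y_j^2)+O_\prec\{(n^{-c}+n^\iota\pi)(mS)^{1/2}\}.$$

Taking $v_j=\theta_j1_{\{j>k\}}$ gives

$$M(k)-M(p)=\sqrt m\sum_{k<j\le p}\theta_jZ_j+O_\prec\{n^{-c}(mS)^{1/2}\}.$$

Part (a) now follows from Lemma B.3 and (C.1).

The same coupling gives $N^{-1/2}T_{n-r}(k)-(Y_1,\dots,Y_k)'\prec n^{-c}k^{1/2}$. This vector is independent of $z_n^\circ$, so its inner product with $z_n^\circ$ obeys the same bound. Lemma B.5 and (B.8) yield (b). □

PROOF OF THEOREM 1 FOR $m\ge n^{1/2}$. Let $k^\dagger$ minimize $G_n$ over $\mathcal K(S)$. By Lemmas B.4 and C.1, w.o.p. we have $k^\dagger=\tilde k_n$, $\hat k_n\in\mathcal K(S)$ and

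$$G_n(\hat k_n)\le G_n(k^\dagger)+\alpha(mS)^{1/2},\qquad\alpha=n^{-c}.$$

Lemma A.2 with $\rho=\alpha^{1/7}$ gives

$$P(|\tau_{\hat k_n}-\tau_{k^\dagger}|>n^{-c}S)\le n^{-c}.\tag{C.2}$$

The vectors $\Delta(k)$ are independent of $z_n^\circ$. Hence, simultaneously for $k,l\in\mathcal K(S)$,

$$z_n^{\circ\prime}\{\Delta(k)-\Delta(l)\}\prec\|\Delta(k)-\Delta(l)\|\prec|\tau_k-\tau_l|^{1/2}.$$

Put $u^\dagger=s_n(p)+z_n^{\circ\prime}\Delta(k^\dagger)$. Both $u^\dagger$ and $u_n(\hat k_n)$ are $O_\prec(S^{1/2})$. Outside the event in (C.2), their difference is $O_\prec(n^{-c}S^{1/2})$. By Proposition 1, their fourth moments are polynomially bounded, so the complements of events holding w.o.p. contribute negligibly. Therefore

$$Eu_n(\hat k_n)^2=E(u^\dagger)^2+O(n^{-c}S).$$

Now $\Delta(k^\dagger)$ is $\mathcal F_{n-r}$-measurable, and $\Delta(k^\dagger)\prec S^{1/2}$. Since $s_n(p)$ is orthogonal to $z_n(p)$, (B.8) gives

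$$\|\operatorname{Cov}(z_n^\circ)-\mathrm{Id}\|\le n^{-c},\qquad\|E\{s_n(p)z_n^\circ\}\|\le n^{-c}S^{1/2}.$$

Conditioning on $\mathcal F_{n-r}$, we obtain

$$q_n(\hat k_n)-1=b_p+E\|\Delta(k^\dagger)\|^2+O(n^{-c}S)=E\ell_n(k^\dagger)+O(n^{-c}S).\tag{C.3}$$

Choosing $\iota<c/2$ completes this case. □

A short window may lie entirely among the regressors of the final forecast. In this case we need a different source of independence.

LEMMA C.2. *Let $Q_n'$ be a quadratic form in $\{e_t\}$ whose matrix has zero diagonal and operator norm tending to zero. Let $U_n'$ be a linear form. If both have bounded variance, then*

$$Ee^{\mathrm i(Q_n'+U_n')}-e^{-\operatorname{Var}(Q_n')/2}Ee^{\mathrm iU_n'}\to0.$$

PROOF. By truncation, we may assume that the forms are finite. At most $C\varepsilon^{-2}$ variables have a coefficient exceeding $\varepsilon$ in absolute value in $U_n'$. Deleting them from $Q_n'$ changes it by $o(1)$ in $L^2$. Their contribution to the characteristic function then factors out.

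The remaining polynomial is multilinear of degree two. The influence of each variable, meaning the sum of the squared coefficients of the monomials containing it, is at most $\varepsilon^2+o(1)$. Under bounded variance and bounded third moments, the invariance principle ([13], Theorem 3.18) states that substituting standard normal variables changes the characteristic function by at most a constant times the square root of the largest influence.

After this substitution, diagonalization gives $\sum_j\{\lambda_j(g_j^2-1)+\beta_jg_j\}$ with $\max|\lambda_j|\to0$. Its characteristic function at 1 is $\exp(-\sum\lambda_j^2-\sum\beta_j^2/2)+o(1)$. Apply the same argument to $U_n'$ alone, and let $\varepsilon\to0$. □

PROOF OF THEOREM 1 FOR $m<n^{1/2}$. Now $mK/N\le n^{-c}$, $d_n\to1$ and $S_0\to0$. Put $U(k)=\sum_J\{s_i(k)^2-b_k\}$. Lemma B.5, (B.3) and the Cauchy–Schwarz inequality give

$$D(k)=mb_k+2M(k)+U(k)+O_\prec\big(n^{-c}\{1+(mb_k)^{1/2}\}\big).\tag{C.4}$$

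By Proposition 1 and Lemma B.5, $\|u_n(\hat k_n)-s_n(\hat k_n)\|_2=o(S_0^{1/2})$. Also $\mathcal R_n=Eb_{\tilde k_n}+o(S_0)$, and $\|b_{\tilde k_n}\|_2=O(S_0)$ by Lemma A.1(a). It therefore suffices to prove

$$Es_n(\hat k_n)^2=Eb_{\tilde k_n}+o(S_0).\tag{C.5}$$

On $\{k:b_k\le y\}$, each of the processes

$$s_n(k),\qquad m^{-1/2}M(k),\qquad m^{-1/2}(1\wedge y)^{-1/4}U(k)$$

has $L^q$ norm at most $C_qb_k^{1/2}$ and increments of $L^q$ norm at most $C_q|b_k-b_l|^{1/2}$. This follows from Whittle's inequality, (B.1) and (B.2). By (A.2), their maxima are $O(y^{1/2})$ in $L^q$.

Compare $D(\hat k_n)$ with $D(k_n^*)$ on dyadic ranges of $b_{\hat k_n}$, as in Lemma A.1. This gives

$$P(b_{\hat k_n}>xS_0)\le C_q(x^{-q}+n^{-q}),\qquad x\ge4 .$$

Together with the maximal bound for $s_n$, it shows that $s_n(\hat k_n)^2/S_0$ is uniformly integrable.

Fix $x\ge4$ and let $\mathcal K=\{k\le K:b_k\le xS_0\}$. For large $n$, this set is contained in $\mathcal K((x+1)S_0)$. Let $\tilde s$ be a copy of $s_n(\cdot)$ independent of $(X,Z)$. We compare the pairs of processes on $\mathcal K$

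$$S_0^{-1/2}\big(m^{-1/2}M(k),\,s_n(k)\big)\qquad\text{and}\qquad S_0^{-1/2}\Big(\sum_{j>k}\theta_jZ_j,\ \tilde s(k)\Big).$$

The first components have the same covariance. The matrix of $M(k)/(mS_0)^{1/2}$ has zero diagonal and, by (B.1), norm at most $C(xS_0)^{1/4}\to0$. Apply Lemma C.2 to linear combinations. It shows that the Prokhorov distance between the two laws, evaluated at any bounded number of orders, tends to zero.

Now cover $[0,xS_0]$ by the $O(x/\rho)$ intervals $[h\rho S_0,(h+2)\rho S_0]$. By (A.2) with $q=4$, each of the four component processes $\xi$ satisfies

$$P\Big(\max_{|b_k-b_l|\le\rho S_0}|\xi(k)-\xi(l)|>\varepsilon\Big)\le Cx\rho\varepsilon^{-4}.\tag{C.6}$$

Thus the Prokhorov distance also tends to zero in the supremum norm on $\mathcal K$. By Strassen's theorem, the two pairs can be coupled to differ uniformly by $o_P(1)$.

In (2.5), both $k\log(N/N_0)$ and $\sum_{j\le k}(X_j^2-Y_j^2)$ are uniformly $o_P(1)$, because $\gamma K\to0$. By (C.4), the oscillation of $D-G_n$ on $\mathcal K$ is therefore $o_P\{(mS_0)^{1/2}\}$. On the event $\{\hat k_n,\tilde k_n\in\mathcal K\}$, Lemma A.2 gives $b_{\hat k_n}-b_{\tilde k_n}=o_P(S_0)$, and (C.6) then gives

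$$s_n(\hat k_n)-\tilde s(\tilde k_n)=o_P(S_0^{1/2}).$$

The probability of this event is arbitrarily close to one for large $x$. By independence, $E\tilde s(\tilde k_n)^2=Eb_{\tilde k_n}$ and $E\tilde s(\tilde k_n)^4=O(S_0^2)$. Uniform integrability now yields (C.5). □

## APPENDIX D: PROOFS OF THEOREMS 2 AND 3

PROOF OF THEOREM 2. Here $S_0\sim L_n^*$ and $NL_n^*\to\infty$. We first find a random order $k'$ such that

$$q_n(\hat k_n)-1\sim EL_n(k'),\qquad G_n(k')\le G_n(\bar k_n)+o(mL_n^*)\ \text{ w.o.p.}\tag{D.1}$$

If $N_0\ge N/8$, then (2.4) holds. By Theorem 1 and Lemma A.1(b), we may take $k'=\tilde k_n$.

If $N_0<N/8$, take $k'=\hat k_n$. Since $L_n(\bar k_n)\le d_nL_n^*\le S$, Lemmas B.4 and C.1(a) give the second assertion in (D.1). The first assertion concerns only the law of the data, so we may prove it with another coupling.

Let $n_1=K+\lceil N/8\rceil$, and let $H(k)$ be the part of (1.2) with $i<n_1$. Then $H$ is $\mathcal F_{n_1}$-measurable. Apply Lemma C.1, with the same $S$, to the window $[n_1,n)$, which satisfies (2.4). Let $k^\dagger$ minimize, over $\mathcal K(S)$, the sum of $H$ and the Gaussian criterion of this window. Lemma A.2 permits this $H$, and $k^\dagger$ is $\mathcal F_{n-r}$-measurable. Thus the proofs of (C.2) and (C.3) apply unchanged. By (C.3) and Lemma A.1(b), $q_n(\hat k_n)-1\sim EL_n(k^\dagger)$. By (C.2) and Lemma B.4, $EL_n(k^\dagger)=EL_n(\hat k_n)+o(L_n^*)$. This proves (D.1).

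Put $y_0=L_n(\bar k_n)$ and $y'=L_n(k')+y_0$. If $k'\notin\mathcal M_n(\varepsilon)$ and the inequality in (D.1) holds, then $\zeta(\bar k_n)-\zeta(k')\ge\varepsilon my'/2$ for large $n$. By (A.3), the probability that this occurs with $2^jy_0<y'\le2^{j+1}y_0$ is at most $C_\varepsilon(2^jmL_n^*)^{-2}$. Summing over $j\ge0$ gives

$$P\{k'\notin\mathcal M_n(\varepsilon)\}\to0,\qquad E\big[L_n(k');\,k'\notin\mathcal M_n(\varepsilon)\big]=o(y_0).$$

Since $\bar k_n\in\mathcal M_n(\varepsilon)$, (3.2) follows. □

PROOF OF THEOREM 3. On $\mathcal M_n(\varepsilon)$ we have $(1-\varepsilon)L_n(k)\le(1+\varepsilon)d_nL_n^*$. If $\delta_n\to1$, then $d_n\to1$ and (2.3) holds. Thus (i) follows from Theorem 2.

For (ii), pass to a subsequence on which $mL_n^*\le C_0$. Since $NL_n^*\to\infty$, we have $\gamma\to0$, and (2.4) holds. We may assume that either $m\to\infty$ or $m$ is constant.

Suppose first that $m\to\infty$. There are a constant $a>0$ and orders $k_n'$ such that

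$$L_n^*+a/m\le L_n(k_n')\le C/m.\tag{D.2}$$

In case (a), take the last $k$ with $b_k\ge(C_0+1)/m$. Then $k<k_n^*$ and $b_k\le Cb_{k+1}\le C'/m$, which gives (D.2). In case (b), $L_n(K)-L_n^*\ge aK/N\ge a/m$ for some $a>0$. Take the first $k>k_n^*$ with $L_n(k)\ge L_n^*+a/m$. The upward steps of $L_n$ are at most $1/N$, so (D.2) again holds.

Every $k$ with $L_n(k)\le L_n^*+a/(2m)$ satisfies $a/2\le m|\tau_k-\tau_{k_n'}|\le C$. For any fixed $C_1$, the event

$$W(y)-W(m\tau_{k_n'})>C_1\quad\text{whenever }\ a/2\le|y-m\tau_{k_n'}|\le C$$

has a positive probability that does not depend on $n$. For large $C_1$, Lemma A.3 shows that, on this event and up to probability $o(1)$, the order $k_n'$ beats every such $k$. Hence $\liminf m\{EL_n(\tilde k_n)-L_n^*\}>0$. Lemma A.1(b) and Theorem 1 give

$$\liminf\, m\{q_n(\hat k_n)-1-L_n^*\}>0 .$$

Since $mL_n^*\le C_0$, (2.2) fails.

Suppose now that $m$ is constant. By Lemma B.5, $D(k)=\sum_Js_i(k)^2+2M(k)+o_P(1)$ uniformly in $k$. The variable $M(k)$ has mean zero, variance $mb_k>0$ and fourth moment at most $C(mb_k)^2$. The Paley–Zygmund inequality, applied to its negative part, gives $P\{M(k)\le-a(mb_k)^{1/2}\}\ge a$, with $a>0$ independent of $k$ and $n$.

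Since $E\sum_Js_i(k)^2=mb_k\to0$ as $k\to\infty$, we can fix $k_1$ such that

$$\liminf P\{D(k_1)\le-a(mb_{k_1})^{1/2}\}\ge a/2 .$$

By (A.2), $\|\max_{k\ge k_2}|M(k)|\|_4\le C(mb_{k_2})^{1/2}$. Thus $\liminf P(\hat k_n<k_2)\ge a/4$ for a sufficiently large fixed $k_2$.

Each $s_n(k)$ has a nonzero coefficient on some innovation. By (K.2), there is therefore an $\varepsilon>0$ such that $P\{\min_{k<k_2}|s_n(k)|\le\varepsilon\}\le a/8$ for all $n$. Lemma B.5 now gives $\liminf\{q_n(\hat k_n)-1\}>0$, whereas $L_n^*\to0$. Again (2.2) fails. □

## REFERENCES

[1] Basu Roy Chowdhury, M. and Ganguly, S. (2025). Invariance principle for the Gaussian multiplicative chaos via a high dimensional CLT with low rank increments. arXiv:2502.17412.

[2] Baxter, G. (1962). An asymptotic result for the finite predictor. *Math. Scand.* **10** 137–144.

[3] Belloni, A. and Oliveira, R. I. (2018). A high dimensional central limit theorem for martingales, with applications to context tree models. arXiv:1809.02741.

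[4] Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* **8** 233–248.

[5] Hansen, P. R. and Timmermann, A. (2015). Equivalence between out-of-sample forecast comparisons and Wald statistics. *Econometrica* **83** 2485–2505.

[6] Hirano, K. and Wright, J. H. (2017). Forecasting with model uncertainty: Representations and risk reduction. *Econometrica* **85** 617–643.

[7] Ing, C.-K. (2007). Accumulated prediction errors, information criteria and optimal forecasting for autoregressive time series. *Ann. Statist.* **35** 1238–1277.

[8] Ing, C.-K. and Wei, C.-Z. (2003). On same-realization prediction in an infinite-order autoregressive process. *J. Multivariate Anal.* **85** 130–155.

[9] Ing, C.-K. and Wei, C.-Z. (2005). Order selection for same-realization predictions in autoregressive processes. *Ann. Statist.* **33** 2423–2474.

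[10] Jirak, M. and Köstenberger, G. (2024). Sharp oracle inequalities and universality of the AIC and FPE. arXiv:2406.13513.

[11] Maillard, G. (2021). Local asymptotics of cross-validation in least-squares density estimation. arXiv:2106.09962.

[12] Móricz, F. (1976). Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete* **35** 299–314.

[13] Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: Invariance and optimality. *Ann. of Math.* **171** 295–341.

[14] Rissanen, J. (1986). Order estimation by accumulated prediction errors. *J. Appl. Probab.* **23A** 55–61.

[15] Shibata, R. (1980). Asymptotically efficient selection of the order of the model for estimating parameters of a linear process. *Ann. Statist.* **8** 147–164.

[16] Tropp, J. A. (2011). Freedman's inequality for matrix martingales. *Electron. Commun. Probab.* **16** 262–270.

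[17] Wei, C.-Z. (1992). On predictive least squares principles. *Ann. Statist.* **20** 1–42.

[18] Whittle, P. (1960). Bounds for the moments of linear and quadratic forms in independent variables. *Theory Probab. Appl.* **5** 302–305.

[19] Williams, D. (1974). Path decomposition and continuity of local time for one-dimensional diffusions, I. *Proc. London Math. Soc.* **28** 738–768.
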